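\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\faq}{\mathfrak a_{\mathrm q}}
\newcommand{\faqd}{\mathfrak a_{\mathrm q}^*}
\newcommand{\faqdc}{\mathfrak a_{\mathrm q\mathbb C}^*}
\newcommand{\nC}{C^\circ}
\newcommand{\nE}{E^\circ}
\newcommand{\oC}{{}^\circ\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pmin}{\mathcal P_\sigma^{\min}}
\newcommand{\gl}{\lambda}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
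\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of the polynomial estimates\\
for c-functions on reductive symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomial bounds of van den Ban and Schlichtkrull for the normalized
c-functions of a reductive symmetric space are derived, with the optimal
exponent, from one elementary estimate for an ordinary differential equation.
\end{abstract}

\section*{Introduction}

Consider a reductive symmetric space $X=G/H$ and a finite dimensional unitary
representation $\tau$ of a maximal compact subgroup of $G$. The normalized
Eisenstein integrals of the minimal principal series of $X$ have series
expansions on the Weyl chambers. Their leading coefficients are the normalized
$c$-functions $\nC_{Q|P}(s:\gl)$, which are matrices depending meromorphically
on the spectral parameter $\gl$. Van den Ban and Schlichtkrull proved in
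\cite{BSpol} that these matrices grow at most polynomially when $\Re\gl$ is
confined to a compact set, once their poles have been removed by a product
$q(\gl)$ of real linear factors given by roots. The theorem had been announced
in \cite{BSpw}, Thm.~10.1, where it serves to compare two descriptions of the
Paley--Wiener space. We give a short proof of it. The proof also shows that the
order of growth is at most $\deg q$, which is the best possible bound.

In some cases the theorem can be read off from formulas in terms of gamma
functions. This is so for Riemannian spaces with $\tau$ trivial \cite{GK}, and
for the group case \cite{Wal}. In split rank one with $\tau$ trivial the radial
equation is hypergeometric; see for instance \cite{PS}. For general $X$ and
$\tau$, the only proof known to us is that of \cite{BSpol}. It expresses the
$c$-functions through intertwining operators and combines four estimates. The
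first, for intertwining operators on distribution vectors, comes from the
Vogan--Wallach functional equation. The second, for the evaluation of $H$-fixed
distribution vectors, uses a convexity theorem. The other two, for the
parametrization of those vectors and for inverses of intertwining operators, are
taken from \cite{Bps2}, Thm.~9.1 and Lemma~16.6.

We use none of these, and we quote no result on growth in $\gl$. A known product
formula reduces the problem to split rank one. There the Eisenstein integral,
multiplied by the square root of the Jacobian, solves an equation
$u''=z^2u+U(t)u$ on each of the half lines $t>0$ and $t<0$. The leading
coefficient of $e^{zt}$ is the identity at $+\infty$, and it is the $c$-function
at $-\infty$. The potential $U$ may have a pole at $t=0$, but the Eisenstein
integral is analytic at this point, so that we can pass from one half line to
the other through the complex plane. Along such a detour $U$ is bounded, and the
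coefficient of $e^{zt}$ changes only by $O(1/|z|)$.

The tools are classical. Reduction to rank one goes back to \cite{GK}, and for
$G/H$ we take it from \cite{BSanfam}. Bounding the terms of Harish-Chandra's
series through their recursion relation is an idea of Gangolli \cite{Gan},
developed for $G/H$ in \cite{BSexp}. Connecting two asymptotic regions by a
complex detour is Zwaan's method in WKB theory; see \cite{LL}, \S 47, and
\cite{Olv}, Ch.~6, for error bounds in the complex domain. Our contribution is
the observation that this detour suffices to estimate the normalized
$c$-functions. The estimate for intertwining operators in \cite{BSpol},
Thm.~1.5, which has an interest of its own, is not recovered by this method.

Section~\ref{s:ode} contains the estimate for the differential equation and
involves no Lie theory. In Section~\ref{s:eis} we collect the known facts that
are needed and state the main result, Theorem~\ref{t:main}. It is reduced to
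split rank one in Section~\ref{s:red}, and that case is treated in
Section~\ref{s:one}.

\section{Estimates for a differential equation}\label{s:ode}

Let $\cH$ be a finite dimensional complex Hilbert space, and let $D$ be the
strip $|\Im t|<\pi/4$. We fix an even holomorphic function
$U:D\setminus\{0\}\to\End(\cH)$ which for $\Re t>0$ is the sum of a convergent
series $\sum_{k\geq0}U_ke^{-kt}$. For $z=x+iy$ with $y\neq0$ we consider the
equation
\begin{equation}\label{e:ode}
u''=z^2u+U(t)u
\end{equation}
on the half strip $D_y=\{t\in D\mid y\Im t<0\}$. We are interested in
holomorphic solutions $u:D_y\to\cH$ such that, for both choices of sign,
\begin{equation}\label{e:form}
u(t)=e^{zt}a^\pm(t)+e^{-zt}b^\pm(t),\qquad(\pm\Re t>0),
\end{equation}
where the series
$$
a^\pm(t)=\sum_{n\geq0}a_n^\pm e^{\mp nt},\qquad
b^\pm(t)=\sum_{n\geq0}b_n^\pm e^{\mp nt}
$$
have coefficients in $\cH$ and converge for $\pm\Re t>0$.

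\begin{lemma}\label{l:ode}
For each $R>0$ there is a constant $C>0$, depending only on $R$ and $U$, with
the following property. If $|x|\leq R$ and $|y|\geq C$, then every solution of
\eqref{e:ode} of the form \eqref{e:form} satisfies
$$
\|a_0^+-a_0^-\|\leq\frac{C\mu}{|y|},\qquad\text{where }
\mu=\max\{\|a_0^+\|,\|a_0^-\|,\|b_0^+\|,\|b_0^-\|\}.
$$
\end{lemma}

\begin{proof}
Put $\kappa=\sum_k\|U_k\|e^{-k}$ and assume $|y|\geq\max\{1,\kappa,2R\}$. All
implied constants below depend only on $R$ and $U$.

We first estimate the series at the two points $t_\pm=\pm1-\frac i2\sgn y$ of
$D_y$. Let $(c_n)$ be any of the four sequences $(a_n^\pm)$, $(b_n^\pm)$. Since
$y\neq0$, the exponents in \eqref{e:form} are distinct, and comparison of
coefficients in \eqref{e:ode} gives
$$
n(n+2\epsilon z)\,c_n=\sum_{k=0}^nU_kc_{n-k},
$$
with a sign $\epsilon$ depending on the sequence. Now
$|n+2\epsilon z|\geq2|y|$. Taking norms, multiplying by $e^{-n}$ and summing, we
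see that the finite number $T=\sum_{n\geq1}n\|c_n\|e^{-n}$ satisfies
$2|y|T\leq\kappa(\mu+T)$. Thus $T\leq\kappa\mu/|y|$. In particular,
\begin{equation}\label{e:ends}
a^\pm-a_0^\pm,\quad b^\pm-b_0^\pm,\quad (a^\pm)',\quad (b^\pm)'
\qquad\text{are } O(\mu/|y|)\text{ at }t_\pm.
\end{equation}

Next we introduce
$$
f=\tfrac12e^{-zt}(u+u'/z),\qquad g=\tfrac12e^{-zt}(u-u'/z).
$$
For $\pm\Re t>0$ it follows from \eqref{e:form} that
$$
f=a^\pm+\frac{(a^\pm)'+e^{-2zt}(b^\pm)'}{2z},\qquad
f+g=a^\pm+e^{-2zt}b^\pm .
$$
By the choice of the half strip, $|e^{-2zt_\pm}|=e^{\mp2x-|y|}\leq1$. Hence
\eqref{e:ends} yields
\begin{equation}\label{e:fg}
f(t_\pm)=a_0^\pm+O(\mu/|y|),\qquad g(t_\pm)=O(\mu).
\end{equation}

Finally, \eqref{e:ode} is equivalent to the system
\begin{equation}\label{e:sys}
f'=\frac1{2z}\,U(t)(f+g),\qquad g'=-2zg-f'.
\end{equation}
On the horizontal segment $[t_-,t_+]$ the function $U$ is bounded. The
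derivative of $h=\|f\|^2+\|g\|^2$ along the segment therefore satisfies
$$
h'=2\Re\inp{f'}{f-g}-4x\|g\|^2=O(h).
$$
By Gronwall's inequality and \eqref{e:fg}, $h=O(\mu^2)$ on the whole segment.
The first equation in \eqref{e:sys} then gives $f(t_+)-f(t_-)=O(\mu/|y|)$, and
the assertion follows from \eqref{e:fg}.
\end{proof}

\section{Eisenstein integrals and their $c$-functions}\label{s:eis}

Our setting is that of \cite{BSpol}. Thus $G$ is a real reductive group of the
Harish-Chandra class, $\sigma$ is an involution of $G$, and $X=G/H$ with $H$
open in $G^\sigma$. Let $\theta$ be a Cartan involution commuting with $\sigma$,
let $K=G^\theta$, and let $\faq$ be maximal abelian in the space of elements of
$\fg$ on which both $\theta$ and $\sigma$ act by $-1$. An invariant bilinear
form on $\fg$, chosen as in \cite{BSpol}, determines the Casimir operator
$\Omega$ and an inner product on $\faqd$, which we extend bilinearly to
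$\faqdc$. We write $\Sigma$ for the root system of $\faq$ in $\fg$ and $W$ for
its Weyl group. The set $\Pi_{\Sigma,\R}(\faqd)$ consists of the finite products
of functions $\gl\mapsto\inp\gl\alpha-c$ with $\alpha\in\Sigma$ and $c\in\R$.

The minimal $\sigma\theta$-stable parabolic subgroups $P=MAN_P$ containing
$\exp\faq$ form a set $\Pmin$, on which $W$ acts simply transitively. Each $P$
determines a positive system $\Sigma(P)$, a half sum of roots $\rho_P$ (counted
with multiplicities) and a chamber $A_{\rm q}^+(P)$ in $\exp\faq$. Let
$W_{K\cap H}$ be the image of $N_{K\cap H}(\faq)$ in $W$, and let
$\cW\subset N_K(\faq)$ be a set of representatives for $W/W_{K\cap H}$.

Let $(\tau,V_\tau)$ be a finite dimensional unitary representation of $K$. A
function $f:X\to V_\tau$ is called spherical if $f(kx)=\tau(k)f(x)$ for
$k\in K$. We put
$$
\oC=\bigoplus_{v\in\cW}V_\tau^{M\cap K\cap vHv^{-1}};
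$$
evaluation at $e$ identifies the space $\oC(\tau)$ of \cite{BSpol} with this
orthogonal sum. The normalized Eisenstein integral
$\nE(P:\gl:x)\in\Hom(\oC,V_\tau)$ and the normalized $c$-functions
$\nC_{Q|P}(s:\gl)\in\End(\oC)$, for $P,Q\in\Pmin$ and $s\in W$, are those of
\cite{BSft}. They are meromorphic in $\gl\in\faqdc$. We fix $P$ and abbreviate
$\nE(\gl)=\nE(P:\gl)$ and $\nC(s:\gl)=\nC_{P|P}(s:\gl)$. The normalization means
that $\nC(1:\gl)=I$. We shall use the following standard properties, the first
three being valid for generic $\gl$.

\begin{enumerate}
\item[(a)] For $\psi\in\oC$ the function $\nE(\gl)\psi$ is smooth and spherical,
and
\begin{equation}\label{e:cas}
\Omega\nE(\gl)=\nE(\gl)\circ(\inp\gl\gl+\gamma),
\end{equation}
where $\gamma\in\End(\oC)$ does not depend on $\gl$; see \cite{Bps2}, \S 4, and
\cite{BSft}. It follows by elliptic regularity that $\nE(\gl)$ is real analytic
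on $X$.

\item[(b)] For $Q\in\Pmin$, $v\in\cW$ and $a\in A_{\rm q}^+(Q)$ there is an
absolutely convergent expansion
\begin{equation}\label{e:exp}
\nE(\gl:av)\psi=\sum_{s\in W}\ \sum_{\nu\in\N\Sigma(Q)}
a^{s\gl-\rho_Q-\nu}\,\Gamma_{Q,v,\nu}(s\gl)\,[\nC_{Q|P}(s:\gl)\psi]_v,
\end{equation}
in which the $\Gamma_{Q,v,\nu}(s\gl)$ are endomorphisms of the $v$-component of
$\oC$, with $\Gamma_{Q,v,0}=I$; see \cite{BSexp}, Thms.~9.1 and~11.1. We need
the convergence only for each fixed $\gl$.

\item[(c)] For $s,w\in W$ one has
\begin{align}
\nC(sw:\gl)&=\nC(s:w\gl)\,\nC(w:\gl),\label{e:cocycle}\\
\nC_{wPw^{-1}|P}(ws:\gl)&=\cL(w)\,\nC(s:\gl),\label{e:weyl}
\end{align}
with $\cL(w)$ unitary and independent of $\gl$; see \cite{BSft}. Both relations
come from comparing coefficients in \eqref{e:exp}. For the first one uses the
functional equation $\nE(w\gl)\nC(w:\gl)=\nE(\gl)$. For the second, represent
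$w$ in $N_K(\faq)$ and write $w^{-1}v\in mv'H$ with $m\in M\cap K$ and
$v'\in\cW$; then $f(waw^{-1}v)=\tau(wm)f(av')$ for every spherical $f$.

\item[(d)] The singular set of $\nC(s:\,\cdot\,)$ lies in a locally finite union
of hyperplanes $\inp\gl\alpha=c$, with $\alpha\in\Sigma$ and $c\in\R$; see
\cite{BSpw}, Lemma~2.1. As in \cite{BSpol}, this is what allows the polynomial
$q$ below to be chosen with real factors.
\end{enumerate}

The following theorem contains Theorems~2.1 and~3.1 of \cite{BSpol}, where the
exponent is an unspecified number $N\in\N$.

\begin{thm}\label{t:main}
Let $P,Q\in\Pmin$ and $s\in W$. For every compact set $\omega\subset\faqd$ one
can find $q\in\Pi_{\Sigma,\R}(\faqd)$ and $C>0$ such that
$q(\gl)\nC_{Q|P}(s:\gl)$ is holomorphic near $\omega+i\faqd$ and
$$
\|q(\gl)\,\nC_{Q|P}(s:\gl)\|\leq C\,(1+|\gl|)^{\deg q},
\qquad(\gl\in\omega+i\faqd).
$$
\end{thm}

\begin{rem}
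If $0\in\omega$, no exponent smaller than $\deg q$ is possible, because the
$c$-functions are unitary on $i\faqd$.
\end{rem}

\section{Reduction to split rank one}\label{s:red}

We recall how the $c$-function of a simple reflection is related to spaces of
split rank one. Let $\alpha$ be a simple root of $\Sigma(P)$, with reflection
$s_\alpha$. Let $S=M_SA_SN_S$ be the $\sigma\theta$-stable parabolic subgroup
containing $P$ for which $\mathfrak a_S\cap\faq=\ker\alpha$, and let
$v\in N_K(\faq)$ run through representatives for
$\{1,s_\alpha\}\backslash W/W_{K\cap H}$. Then
$$
X_v=M_S/M_S\cap vHv^{-1}
$$
is again a reductive symmetric space of the Harish-Chandra class. For this space
the roles of $\faq$, $P$ and $\tau$ are taken by the line
${}^*\faq=(\ker\alpha)^\perp$, by ${}^*P=P\cap M_S$ and by
$\tau|_{K\cap M_S}$. Let $\cW_v$ and $\oC_v$ be the analogues of $\cW$ and
$\oC$, and put ${}^*\gl=\gl|_{{}^*\faq}$.

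The products $uv$, with $u\in\cW_v$, represent $W/W_{K\cap H}$. A change of
$\cW$ only conjugates the $c$-functions by a constant unitary map, so for the
given $\alpha$ we may take $\cW$ to be the set of these products. Then
$\oC=\bigoplus_v\oC_v$; we denote the projections by ${\rm pr}_v$.

The function $\nE(\gl:mav)\psi$, for $m\in M_S$, has an expansion as
$a\to\infty$ in the positive chamber of $\exp(\ker\alpha)$ determined by $S$. We
quote two facts about it from \cite{BSanfam}, valid for generic $\gl$.
\begin{enumerate}
\item[(i)] The coefficient of $a^{\gl-\rho_S}$ is
$\nE(X_v:{}^*\gl:m)\,{\rm pr}_v\psi$, the normalized Eisenstein integral of
$X_v$ (\cite{BSanfam}, \S 15).
\item[(ii)] The expansions are transitive (\cite{BSanfam}, \S 3). That is, the
coefficient with exponent $\xi$ in the expansion on $A_{\rm q}^+(P)uv$ is
obtained by first taking the coefficient with exponent $\xi|_{\ker\alpha}$ along
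$S$, and then taking the coefficient with exponent $\xi|_{{}^*\faq}$ in the
expansion of that function on the chamber of $X_v$ given by ${}^*P$ and $u$.
\end{enumerate}
The exponent $\xi=s_\alpha\gl-\rho_P$ restricts to $\gl-\rho_S$ on $\ker\alpha$,
and to $-{}^*\gl-\rho_{{}^*P}$ on ${}^*\faq$. Hence (i), (ii) and \eqref{e:exp}
give the known identity
\begin{equation}\label{e:rankone}
\nC(s_\alpha:\gl)=\bigoplus_v\nC(X_v:s_\alpha:{}^*\gl).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:weyl} it is enough to treat $Q=P$. The assertion is trivial for
$s=1$. Suppose that it holds for $s$ and for $w$, for all compact sets. Choose
$q_1$ for $s$ and the set $w\omega$, and $q_2$ for $w$ and the set $\omega$.
Then $q(\gl)=q_1(w\gl)q_2(\gl)$ belongs to $\Pi_{\Sigma,\R}(\faqd)$, and by
\eqref{e:cocycle} it has the required properties for $sw$ and $\omega$. We may
therefore assume that $s$ is a simple reflection $s_\alpha$.

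Since ${}^*\gl=\frac{\inp\gl\alpha}{\inp\alpha\alpha}\,\alpha$, formula
\eqref{e:rankone} shows that the assertion for $s_\alpha$ follows from the
assertion for the spaces $X_v$, by taking the product of their polynomials. For
these spaces it is Proposition~\ref{p:one} below.
\end{proof}

\section{Estimates in split rank one}\label{s:one}

We now assume that $\dim\faq=1$ and $\Sigma\neq\emptyset$. Then $W=\{\pm1\}$ and
$\Pmin=\{P,\bar P\}$, and $\Sigma(P)$ equals $\{\alpha\}$ or
$\{\alpha,2\alpha\}$. We rescale the bilinear form so that
$\inp\alpha\alpha=1$, and write $\gl=z\alpha$ with $z=x+iy$.

\begin{prop}\label{p:one}
For every $R>0$ there are $q\in\Pi_{\Sigma,\R}(\faqd)$ and $C>0$ such that
$q(\gl)\nC(-1:\gl)$ is holomorphic near the strip $|x|\leq R$ and has norm at
most $C(1+|z|)^{\deg q}$ on that strip.
\end{prop}

\begin{proof}
Let $\cH=\End(\oC)$, with the Hilbert--Schmidt norm, and let $Y\in\faq$ satisfy
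$\alpha(Y)=1$. For generic $\gl$ with $y\neq0$ we define $F:\R\to\cH$ by
$$
[F(t)\psi]_v=\nE(\gl:\exp(tY)v)\psi,\qquad(\psi\in\oC,\ v\in\cW).
$$
By (a), this function is real analytic on all of $\R$.

For $j=1,2$ let $m_j^\pm$ be the dimension of the $\pm1$ eigenspace of
$\sigma\theta$ in $\fg_{j\alpha}$. The dimensions for $\fg_{-j\alpha}$ are the
same, so these numbers do not change when $H$ is replaced by $vHv^{-1}$. Put
$$
J(t)=\prod_{j=1,2}|2\sinh jt|^{m_j^+}(2\cosh jt)^{m_j^-},\qquad
p=\frac{J'}J=\sum_{j=1,2}j\,(m_j^+\coth jt+m_j^-\tanh jt).
$$
On restrictions of spherical functions to the lines $\exp(\R Y)v$, $v\in\cW$,
the Casimir operator acts for $t\neq0$ by its radial part
$$
\frac{d^2}{dt^2}+p(t)\frac d{dt}+L(t),\qquad
L(t)=L_0+\sum_{j=1,2}\Big(\frac{L_j^+}{\sinh^2jt}-\frac{L_j^-}{\cosh^2jt}\Big),
$$
where $L_0,L_j^\pm\in\End(\oC)$ are constant; see \cite{BSexp}. (Here $L_0$
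comes from the Casimir operator of $M$, and the $L_j^\pm$ from quadratic
elements of the enveloping algebra of $\mathfrak k$. Their values play no role.)
Thus \eqref{e:cas} reads
\begin{equation}\label{e:radial}
F''+pF'+LF=z^2F+F\gamma.
\end{equation}
The coefficients of this linear equation are holomorphic on $D\setminus\{0\}$.
Since $F$ is analytic on $\R$, and the upper and lower halves of $D$ are simply
connected, $F$ extends holomorphically to $D$.

Let $\delta$ be the analytic continuation of $J^{1/2}$ from the positive real
axis to $D_y$. In passing through $D_y$ to the negative real axis, the argument
of $\sinh jt$ changes by $-\pi\sgn y$, while that of $\cosh jt$ returns to $0$.
Hence
$$
\delta(t)=\zeta^{-1}J(t)^{1/2}\quad(t<0),\qquad\text{where }
\zeta=\exp\big(\tfrac{\pi i}2(m_1^++m_2^+)\sgn y\big).
$$
As $\delta'/\delta=p/2$, it follows from \eqref{e:radial} that $u=\delta F$
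solves \eqref{e:ode} on $D_y$, with
$$
U(t)B=\big(\tfrac12p'(t)+\tfrac14p(t)^2\big)B-L(t)B+B\gamma,\qquad(B\in\cH).
$$
This function $U$ is independent of $z$, even, and holomorphic on
$D\setminus\{0\}$. It is rational in $e^{-t}$, without poles for $|e^{-t}|<1$.
It thus meets the requirements of Section~\ref{s:ode}.

For real $t\neq0$ the function $J^{1/2}$ is the product of $e^{\rho_P(Y)|t|}$
and a convergent power series in $e^{-|t|}$ with constant term $1$. We apply
\eqref{e:exp} with $Q=P$ for $t>0$ and with $Q=\bar P$ for $t<0$. By analytic
continuation it follows that $u$ has the form \eqref{e:form}. Writing
$c=\nC(-1:\gl)$ and $\cL=\cL(-1)$, and using \eqref{e:weyl}, we find the leading
coefficients
$$
a_0^+=I,\qquad b_0^+=c,\qquad a_0^-=\zeta^{-1}\cL c,\qquad b_0^-=\zeta^{-1}\cL.
$$
Since $\zeta^{-1}\cL$ is unitary, Lemma~\ref{l:ode} provides a constant $C_0$,
independent of $\gl$, such that
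\begin{equation}\label{e:key}
\|\cL c-\zeta I\|\leq\frac{C_0}{|y|}\,(\|I\|+\|c\|),
\qquad(|x|\leq R,\ |y|\geq C_0).
\end{equation}
For $|y|\geq2C_0$ this implies $\|c\|\leq\|I\|+\frac12(\|I\|+\|c\|)$, that is,
\begin{equation}\label{e:bounded}
\|\nC(-1:\gl)\|\leq3\|I\|,\qquad(|x|\leq R,\ |y|\geq2C_0).
\end{equation}

By (d), all poles of $\nC(-1:\,\cdot\,)$ are real. Hence \eqref{e:bounded},
obtained for generic $\gl$, holds throughout the indicated region by continuity.
Moreover, the strip $|x|\leq R$ contains only finitely many poles
$z_1,\dots,z_N$, listed according to their orders. Put
$q(\gl)=\prod_k(\inp\gl\alpha-z_k)$. Then $q(\gl)\nC(-1:\gl)$ is holomorphic
near the strip, and so it is bounded on the rectangle $|x|\leq R$,
$|y|\leq2C_0$. On the rest of the strip the required estimate follows from
\eqref{e:bounded}.
\end{proof}

\begin{rem}
Inserting \eqref{e:bounded} in \eqref{e:key} we obtain the asymptotic behavior
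in split rank one. For every $\tau$, and uniformly for bounded $x$,
$$
\nC_{\bar P|P}(1:\gl)=e^{\pm\pi i(m_1^++m_2^+)/2}\,I+O(1/|y|),
\qquad(y\to\pm\infty).
$$
\end{rem}

\end{document}
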